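\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Sy}{\mathscr{S}}

\title[Locally monotone equations in the Young regime]{A short existence
proof for locally monotone equations in the Young regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechtold and Wichmann proved global existence of weak solutions to
\[
\dd u_t=A(t,u_t)\dd t+\dd I_t(u),\qquad u(0)=u_0\in H,
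\]
on a compact Gelfand triple $(V,H,V^*)$, where $A$ is locally monotone and the
abstract integral $I$ has time regularity above $1/2$. We give a short and
self-contained proof of their theorem, with the same hypotheses and the same
estimate. An identity between difference quotients of step $\delta$ and
$2\delta$ replaces Besov rough analysis. A Minty argument on measurable sets of
times removes the need for exponential weights and a general chain rule. A single
Galerkin limit then gives the solution. For $I_t(u)=\int_0^t\sigma(u_s)\dd X_s$,
the same identity lowers the H\"older threshold for $X$ from $3/4$ to $1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Young's theorem \cite{Young}, the integral $\int w\dd J$ makes sense as soon
as the H\"older exponents of $w$ and $J$ add up to more than one. Ordinary
differential equations driven by a path of exponent above $1/2$ can therefore be
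solved without probability. Bechtold and Wichmann \cite{BW} found a counterpart
of this Young regime for the equation
\begin{equation}\label{eq:problem}
\dd u_t=A(t,u_t)\dd t+\dd I_t(u),\qquad u(0)=u_0\in H,
\end{equation}
where $A$ may be the $p$-Laplace or the porous medium operator, for instance.

Their key observation is that a solution has half a time derivative in $H$, on
the Nikolskii scale $B^{1/2}_{2,\infty}$. This is just enough to integrate it
against $I(u)$. Their proof develops a calculus on this scale, which suggests the
following question.

\begin{question}\label{q:main}
Can the existence theorem of \cite{BW} be proved by the classical Galerkin--Minty
method, using only elementary estimates on time differences?
\end{question}

We show that it can. We first recall the relevant earlier work and indicate what
we take from it.

\subsection{Young regimes for evolution equations}
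Semilinear equations with Young drivers can be treated through their mild
formulation \cite{MN,GLT}. For nonlinear $A$, the only proof of
Theorem~\ref{thm:main} that we know is the one in \cite{BW}. It starts from the
Besov sewing lemma of Friz and Seeger \cite{FS} and adds convergence and
comparison results for sewings. From these it derives an energy identity and a
chain rule for $F(t,\norm{u_t}_H^2)$. The chain rule is needed to insert the
weight $\exp(-\int_0^t(h_s+\eta(\phi_s))\dd s)$ into the monotonicity argument.
Solutions of the regularized equations come from a separate existence theorem.

We keep the central idea of \cite{BW}, which is to close the energy estimate and
the Nikolskii estimate together. Our integral is a limit of averaged difference
quotients, like the forward integral of Russo and Vallois \cite{RV}. We estimate
it by dyadic telescoping, the idea that also underlies the sewing lemma
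\cite{Gub,FdLP}. After averaging in time, that argument takes only a few lines.

\subsection{Monotone operators and the variational approach}
The Galerkin--Minty method is classical \cite{Minty,Lions}. So are the two tests
that we use, with differences and with sums of values of the solution; see
\cite{AL} and \cite{KR}. Both also appear in \cite{BW}.

Local monotonicity was introduced for SPDEs by Liu and R\"ockner \cite{LR}. Liu
\cite{Liu} treated deterministic equations by showing that locally monotone
operators are pseudo-monotone. From \cite[Lemma~2.5]{Liu}, which builds on Hirano
\cite{Hirano} and Shioji \cite{Shioji}, we borrow the use of coercivity to justify
Fatou's lemma. We apply it directly to Minty's inequality, so that
pseudo-monotonicity is not needed.

\subsection{Structure of the paper}
Section~\ref{sec:setup} contains the assumptions and results.
In Section~\ref{sec:young} we construct the Young integral and prove the energy
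identity. Section~\ref{sec:proof} completes the proof of the existence theorem,
and Section~\ref{sec:cor} treats multiplicative drivers.
The appendix states the three classical results that we quote. No result of
\cite{BW} is used.

\section{Setup and main results}\label{sec:setup}

Fix $T>0$. For a path $w$ put $\Delta_\delta w_t=w_{t+\delta}-w_t$. For an
interval $Q=[a,b]\subset[0,T]$ of length $\abs Q>0$, the space
$B^\beta_{p,\infty}(Q;H)$ is normed by the sum of the $L^p(Q;H)$ norm and
\[
[w]_{B^\beta_{p,\infty}(Q;H)}
=\sup_{0<\delta<\abs Q}\delta^{-\beta}
\norm{\Delta_\delta w}_{L^p(a,b-\delta;H)}.
\]
We abbreviate
\[
[w]_{\beta,Q}=[w]_{B^\beta_{2,\infty}(Q;H)},\qquad
N_Q(w)=\norm{w}_{L^\infty(Q;H)}+[w]_{1/2,Q}.
\]
The subscript $Q$ is omitted if $Q=[0,T]$, and $L^p_tH$ stands for $L^p(0,T;H)$;
other spaces are abbreviated in the same way. If $\beta>1/2$, elements of
$B^\beta_{2,\infty}H$ are identified with their continuous representatives
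(Theorem~\ref{thm:embedding}). Finally, $\alpha'=\alpha/(\alpha-1)$.

\subsection{Assumptions}
The following hypotheses are those of \cite[Assumptions~2.1--2.3]{BW}.

\begin{assumption}[Gelfand triple]\label{ass:triple}
The real reflexive Banach space $V$ is densely and compactly embedded in the
separable Hilbert space $H$.
\end{assumption}

We write $(\cdot,\cdot)$ for the inner product of $H$ and
$\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ with $V$. By reflexivity $H$
is dense in $V^*$, so $V^*$ and $V$ are separable.

\begin{assumption}[The operator $A$]\label{ass:A}
The map $A:[0,T]\times V\to V^*$ is jointly measurable. There are $\alpha>1$,
$c_1>0$, $c_2\in\mathbb R$, $c_3\ge0$, functions $f,h\in L^1(0,T)$ with $h\ge0$,
$g\in L^{\alpha'}(0,T)$, and a measurable, locally bounded
$\eta:V\to[0,\infty)$ such that, for all $t\in[0,T]$ and $x,y,v\in V$:
\begin{enumerate}
\item[(H1)] $s\mapsto\langle A(t,x+sy),v\rangle$ is continuous on $\mathbb R$;
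\item[(H2)] $2\langle A(t,x)-A(t,y),x-y\rangle\le(h_t+\eta(x))\norm{x-y}_H^2$;
\item[(H3)] $\langle A(t,x),x\rangle\le-c_1\norm x_V^\alpha+c_2\norm x_H^2+f_t$;
\item[(H4)] $\norm{A(t,x)}_{V^*}\le g_t+c_3\norm x_V^{\alpha-1}$.
\end{enumerate}
\end{assumption}

For $w\in L^\alpha_tV$ we denote the path $t\mapsto A(t,w_t)$ by $A(w)$. It lies
in $L^{\alpha'}_tV^*$ by (H4).

\begin{assumption}[The operator $I$]\label{ass:I}
Let $q\in(2,\infty]$ and $\gamma>1/2+1/q$. The operator $I$ maps
$\mathcal X=L^\infty_tH\cap B^{1/2}_{2,\infty}H$ into $B^\gamma_{q,\infty}H$, with
$I_0(w)=0$. There are measurable $b^n:[0,T]\times H\to H$ and constants $C_n$ with
\[
\norm{b^n(t,x)}_H\le C_n(1+\norm x_H),\qquad
\norm{b^n(t,x)-b^n(t,y)}_H\le C_n\norm{x-y}_H,
\]
such that $I^n_t(w)=\int_0^tb^n(s,w_s)\dd s$ has the following properties.
\begin{enumerate}
\item[(H5)] There are $c_4\ge0$ and $\lambda:[0,\infty)\to[0,\infty)$, continuous
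at $0$ with $\lambda(0)=0$, such that for all $n$, all $Q$ and all
$w\in C(Q;H)\cap B^{1/2}_{2,\infty}(Q;H)$,
\[
[I^n(w)]^2_{B^\gamma_{q,\infty}(Q;H)}\le
c_4\Big(1+\lambda(\abs Q)\big([w]_{1/2,Q}^2+\norm w_{L^\infty(Q;H)}^2\big)\Big).
\]
\item[(H6)] There is $\bar\gamma\in(1/2,\gamma]$ such that
$I^n(w^n)\to I(w)$ in $B^{\bar\gamma}_{2,\infty}H$ whenever $w^n,w\in\mathcal X$,
$\sup_nN(w^n)<\infty$ and $w^n\to w$ in $L^2_tH$.
\end{enumerate}
\end{assumption}

Choose $\ell_0\in(0,T]$ with $\lambda\le1$ on $[0,\ell_0]$, and put
$c_5=T^{1/2-1/q}\sqrt{c_4}$. By H\"older's inequality, (H5) implies
\begin{equation}\label{eq:H5}
[I^n(w)]_{\gamma,Q}\le c_5\big(1+N_Q(w)\big)\qquad\text{if }\abs Q\le\ell_0.
\end{equation}

\subsection{Main result: Existence of weak solutions}

\begin{definition}
A weak solution of \eqref{eq:problem} is a path
$u\in C([0,T];H)\cap B^{1/2}_{2,\infty}H\cap L^\alpha_tV$ such that, for all
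$t\in[0,T]$ and $v\in V$,
\[
(u_t-u_0,v)=\int_0^t\langle A(s,u_s),v\rangle\dd s+(I_t(u),v).
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~2.8]{BW}}]\label{thm:main}
Under Assumptions~\ref{ass:triple}--\ref{ass:I}, problem \eqref{eq:problem} has,
for every $u_0\in H$, a weak solution with
\begin{equation}\label{eq:main}
\norm u_{C([0,T];H)}^2+\norm u_{B^{1/2}_{2,\infty}H}^2
+\norm u_{L^\alpha_tV}^\alpha\le C\big(\norm{u_0}_H^2+K\big).
\end{equation}
Here $K=1+\norm f_{L^1(0,T)}+\norm g_{L^{\alpha'}(0,T)}^{\alpha'}$ and
$C=C(c_1,c_2,c_3,c_4,\lambda,\alpha,q,\gamma,T)$.
\end{theorem}

\subsubsection{Proof strategy}
There are four steps:
\begin{itemize}
\item bound $\int(w,\dd J)$ by doubling the step of a difference quotient
(Lemma~\ref{lem:young});
\item derive the energy identity, and apply it to $\Delta_\tau w$ to obtain
continuity in $H$ (Lemma~\ref{lem:energy});
\item bound the Galerkin approximations, using $b^n$ on the $n$-th Galerkin space
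(Lemma~\ref{lem:apriori});
\item identify the limit by perturbing it only at times where $\eta$ stays
bounded (Lemma~\ref{lem:minty}).
\end{itemize}

\begin{rem}
The proof uses (H5) only through \eqref{eq:H5} with $\gamma>1/2$. In particular
$\lambda$ need only be bounded near $0$, because Lemma~\ref{lem:young} supplies
its own small factor. We also never need $t\mapsto\eta(\phi_t)$ to be integrable.
The exponential weight in \cite{BW} presupposes this integrability, which does
not follow from (H2) for a general $\phi\in L^\alpha_tV$.
\end{rem}

\subsection{Main result: The multiplicative Young regime}
The next statement is proved in \cite[Theorem~2.18]{BW} for $\theta>3/4$. The
threshold $1/2$ is anticipated in the outlook of that paper.

\begin{cor}\label{cor:young}
Let Assumptions~\ref{ass:triple} and~\ref{ass:A} hold. Let $E$ be a Banach space
with a bounded bilinear product $H\times E\to H$, let $\sigma:H\to H$ be
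Lipschitz, and let $X\in C^\theta([0,T];E)$ with $\theta\in(1/2,1)$. Then
$I_t(w)=\int_0^t\sigma(w_s)\cdot\dd X_s$, defined by smooth approximation of $X$,
satisfies Assumption~\ref{ass:I}. Hence \eqref{eq:problem} has a weak solution.
\end{cor}

We make no claim about uniqueness.

\section{Young integration by doubling}\label{sec:young}

\subsection{The integral}
For $Q=[a,b]$, $w,J\in L^2(Q;H)$ and $0<\delta\le\abs Q$, define
\[
\Sy^\delta_Q(w,J)=\frac1\delta\int_a^{b-\delta}(w_t,\Delta_\delta J_t)\dd t.
\]

\begin{lemma}\label{lem:young}
Let $\beta>1/2$ and $\delta_k=2^{-k}\abs Q$. If $N_Q(w)$ and $[J]_{\beta,Q}$ are
finite, then $\Sy_Q(w,J)=\lim_k\Sy^{\delta_k}_Q(w,J)$ exists. With
$C_\beta=(2^{\beta-1/2}-1)^{-1}$ we have, for all $k\ge0$,
\begin{align}
\abs{\Sy_Q(w,J)-\Sy^{\delta_k}_Q(w,J)}
&\le C_\beta\,\delta_k^{\beta-1/2}N_Q(w)[J]_{\beta,Q},\label{eq:rate}\\
\abs{\Sy_Q(w,J)}
&\le C_\beta\,\abs Q^{\beta-1/2}N_Q(w)[J]_{\beta,Q}.\label{eq:young}
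\end{align}
If $J\in W^{1,\infty}(Q;H)$, then $\Sy_Q(w,J)=\int_Q(w_t,\dot J_t)\dd t$.
\end{lemma}

\begin{proof}
Let $2\delta\le\abs Q$. Since
$\Delta_{2\delta}J_t=\Delta_\delta J_t+\Delta_\delta J_{t+\delta}$, a change of
variables gives
\begin{align*}
2\delta\big(\Sy^\delta_Q-\Sy^{2\delta}_Q\big)
={}&\int_{a+\delta}^{b-\delta}(w_t-w_{t-\delta},\Delta_\delta J_t)\dd t\\
&+\Big(\int_a^{a+\delta}+\int_{b-2\delta}^{b-\delta}\Big)
(w_t,\Delta_\delta J_t)\dd t.
\end{align*}
By Cauchy--Schwarz, the right-hand side is at most
\[
\delta^{1/2}\big([w]_{1/2,Q}+2\norm w_{L^\infty(Q;H)}\big)\,
\delta^\beta[J]_{\beta,Q}
\]
in absolute value. Thus
$\abs{\Sy^\delta_Q-\Sy^{2\delta}_Q}\le\delta^{\beta-1/2}N_Q(w)[J]_{\beta,Q}$.
Summing over $\delta=\delta_{k+1},\delta_{k+2},\dots$ proves convergence and
\eqref{eq:rate}. Since $\Sy_Q^{\delta_0}=0$, the case $k=0$ is \eqref{eq:young}.
The last claim follows by dominated convergence.
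\end{proof}

\subsection{The energy identity}

\begin{lemma}\label{lem:energy}
Let $\beta>1/2$, $J\in B^\beta_{2,\infty}H$ and $Y\in L^{\alpha'}_tV^*$. Let
$w:[0,T]\to H$ be a bounded path in $L^\alpha_tV\cap B^{1/2}_{2,\infty}H$ with
\begin{equation}\label{eq:linear}
(w_t-w_s,v)=\int_s^t\langle Y_r,v\rangle\dd r+(J_t-J_s,v)
\end{equation}
for all $s\le t$ and $v\in V$. Then $w\in C([0,T];H)$, and for every $Q=[a,b]$,
\begin{equation}\label{eq:energy}
\norm{w_b}_H^2-\norm{w_a}_H^2
=2\int_a^b\langle Y_t,w_t\rangle\dd t+2\Sy_Q(w,J).
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1 -- the identity at Lebesgue points:}
For almost every $t$ we may test \eqref{eq:linear} on $[t,t+\delta]$ with
$v=w_t+w_{t+\delta}=2w_t+\Delta_\delta w_t$. Integrate over $t\in(a,b-\delta)$ and
divide by $\delta$. With $Y^\delta_t=\delta^{-1}\int_t^{t+\delta}Y_r\dd r$, this
gives
\begin{align*}
&\frac1\delta\int_{b-\delta}^b\norm{w_t}_H^2\dd t
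-\frac1\delta\int_a^{a+\delta}\norm{w_t}_H^2\dd t\\
&\quad=\int_a^{b-\delta}\langle Y^\delta_t,w_t+w_{t+\delta}\rangle\dd t
+2\Sy^\delta_Q(w,J)
+\frac1\delta\int_a^{b-\delta}(\Delta_\delta w_t,\Delta_\delta J_t)\dd t.
\end{align*}
Let $\delta=\delta_k\to0$. The first term on the right tends to
$2\int_a^b\langle Y_t,w_t\rangle\dd t$, by continuity of translations in
$L^{\alpha'}_tV^*$ and $L^\alpha_tV$. The last term is bounded by
$\delta^{\beta-1/2}[w]_{1/2}[J]_\beta$. Hence \eqref{eq:energy} holds whenever $a$
and $b$ are Lebesgue points of $\norm w_H^2$.

\underline{Step 2 -- continuity:}
Fix $\beta'\in(1/2,\beta)$ and let $0<\tau<T/2$. On $Q'=[0,T-\tau]$ the path
$z=\Delta_\tau w$ satisfies \eqref{eq:linear} with data $\Delta_\tau Y$ and
$\Delta_\tau J$. Clearly $N_{Q'}(z)\le2N(w)$. Moreover,
\[
[\Delta_\tau J]_{\beta',Q'}
\le\sup_{\delta>0}2\delta^{-\beta'}\min(\delta,\tau)^\beta[J]_\beta
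=2\tau^{\beta-\beta'}[J]_\beta.
\]
Apply Step 1 and \eqref{eq:young} to $z$, with exponent $\beta'$. For almost all
$s,t\in Q'$ we obtain $\norm{z_t}_H^2\le\norm{z_s}_H^2+\varepsilon_\tau$, where
\[
\varepsilon_\tau=4\norm Y_{L^{\alpha'}_tV^*}\norm{\Delta_\tau w}_{L^\alpha(Q';V)}
+8C_{\beta'}T^{\beta'-1/2}\tau^{\beta-\beta'}N(w)[J]_\beta
\]
tends to $0$ with $\tau$. Averaging in $s$ yields, for almost every $t\in Q'$,
\[
\norm{w_{t+\tau}-w_t}_H^2\le\frac{\tau}{T-\tau}[w]_{1/2}^2+\varepsilon_\tau.
\]
The path $w$ is bounded and satisfies \eqref{eq:linear}, so it is weakly
continuous in $H$. The last bound therefore holds for every $t\in Q'$, and $w$ is
uniformly continuous. Every point is now a (one-sided) Lebesgue point, so Step 1
gives \eqref{eq:energy} for all $Q$.
\end{proof}

\section{Proof: Existence of weak solutions}\label{sec:proof}

\subsection{Minty's argument on sets of times}

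\begin{lemma}\label{lem:minty}
Let $(u^n)$ be bounded in $L^\infty_tH$, and suppose that
\begin{equation}\label{eq:conv}
u^n\to u\ \text{in }L^2_tH,\qquad
u^n\rightharpoonup u\ \text{in }L^\alpha_tV,\qquad
A(u^n)\rightharpoonup Y\ \text{in }L^{\alpha'}_tV^*.
\end{equation}
Then $Y=A(u)$, provided that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}\int_0^T\langle A(u^n),u^n\rangle\dd t
\ge\int_0^T\langle Y,u\rangle\dd t.
\end{equation}
\end{lemma}

\begin{proof}
Passing to a subsequence, we assume that $u^n_t\to u_t$ in $H$ for almost every
$t$. For $\phi\in L^\alpha_tV$ put $G_n=\langle A(u^n)-A(\phi),u^n-\phi\rangle$.
By (H3) and (H4),
\begin{align*}
G_n\le{}&-c_1\norm{u^n}_V^\alpha+\abs{c_2}\norm{u^n}_H^2+f
+\big(g+c_3\norm{u^n}_V^{\alpha-1}\big)\norm\phi_V\\
&+\norm{A(\phi)}_{V^*}\big(\norm{u^n}_V+\norm\phi_V\big).
\end{align*}
By Young's inequality, the first term absorbs the other occurrences of
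$\norm{u^n}_V$. So all $G_n$ lie below one integrable function. We use
\eqref{eq:conv} and \eqref{eq:liminf}, then Fatou's lemma, then (H2) with
$x=\phi_t$, to get
\begin{equation}\label{eq:minty}
\begin{aligned}
\int_0^T\langle Y-A(\phi),u-\phi\rangle\dd t
&\le\liminf_n\int_0^TG_n\dd t\le\int_0^T\limsup_nG_n\dd t\\
&\le\frac12\int_0^T(h+\eta(\phi))\norm{u-\phi}_H^2\dd t.
\end{aligned}
\end{equation}
The last integral may be infinite, and we now choose $\phi$ so that it is not.

Fix $v\in V$. Since $\eta$ is locally bounded, the measurable sets
\[
F_m=\{t:\ \eta(u_t-v/k)\le m\ \text{for all integers }k\ge m\},
\qquad m\in\mathbb N,
\]
cover almost all of $[0,T]$. For measurable $F\subset F_m$ and $k\ge m$, take
$\phi=u-k^{-1}\mathbf 1_Fv$ in \eqref{eq:minty}. Both integrands vanish outside
$F$, so
\[
\int_F\langle Y_t-A(t,u_t-v/k),v\rangle\dd t
\le\frac{\norm v_H^2}{2k}\int_0^T(h_t+m)\dd t.
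\]
Let $k\to\infty$, using (H1), (H4) and dominated convergence. We find
$\int_F\langle Y-A(u),v\rangle\dd t\le0$. Since $F$ and $m$ are arbitrary,
$\langle Y-A(u),v\rangle\le0$ almost everywhere. Letting $v$ run through a
countable dense subset of $V$ proves the claim.
\end{proof}

As a special case, each $A(t,\cdot)$ is continuous from $V$ to $V^*$ with the weak
topology. Indeed, let $x_n\to x$ in $V$. The sequence $A(t,x_n)$ is bounded by
(H4). Lemma~\ref{lem:minty}, applied to constant paths and the frozen operator
$A(t,\cdot)$, shows that each of its weak subsequential limits equals $A(t,x)$.

\subsection{The approximate model}
Let $V_1\subset V_2\subset\dots$ be finite-dimensional subspaces with dense union
in $V$. Let $P_n$ be the orthogonal projection of $H$ onto $V_n$. We seek an
absolutely continuous $u^n:[0,T]\to V_n$ with $u^n_0=P_nu_0$ and, for almost every
$t$,
\begin{equation}\label{eq:galerkin}
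(\dot u^n_t,v)=\langle A(t,u^n_t),v\rangle+(b^n(t,u^n_t),v)
\qquad\text{for all }v\in V_n.
\end{equation}
By the continuity just proved and (H4), Theorem~\ref{thm:cara} applies. Taking
$v=u^n_t$ and using (H3) gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm{u^n_t}_H^2
\le\abs{c_2}\norm{u^n_t}_H^2+f_t+C_n(1+\norm{u^n_t}_H)\norm{u^n_t}_H.
\]
Gronwall's lemma excludes blow-up, so $u^n$ exists on $[0,T]$.

We have $N(u^n)<\infty$, because
\[
\norm{\Delta_\delta u^n}_{L^2(0,T-\delta;H)}^2
\le2\delta\norm{u^n}_{L^\infty_tH}\norm{\dot u^n}_{L^1_tH}.
\]
Put $J^n=I^n(u^n)\in W^{1,\infty}_tH$. Integrating \eqref{eq:galerkin} with
$v=u^n_t$ and using the last claim of Lemma~\ref{lem:young}, we obtain for $a<t$
\begin{equation}\label{eq:energy-n}
\norm{u^n_t}_H^2-\norm{u^n_a}_H^2
=2\int_a^t\langle A(u^n),u^n\rangle\dd s+2\Sy_{[a,t]}(u^n,J^n).
\end{equation}

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
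There is a constant $C$, depending only on the parameters listed in
Theorem~\ref{thm:main}, such that for all $n$,
\[
N(u^n)^2+\norm{u^n}_{L^\alpha_tV}^\alpha\le C\big(\norm{u_0}_H^2+K\big).
\]
\end{lemma}

\begin{proof}
Write $w=u^n$ and $J=J^n$. All constants below, including those implicit in
$\lesssim$, depend only on the listed parameters.

\underline{Step 1 -- short intervals:}
Let $Q=[a,b]$ have length $\ell\le\ell_0$. Set $D_Q=\int_Q\norm w_V^\alpha\dd t$
and $R=\ell^{\gamma-1/2}N_Q(w)[J]_{\gamma,Q}$. By \eqref{eq:H5},
\[
R\lesssim1+\ell^{\gamma-1/2}N_Q(w)^2.
\]
From \eqref{eq:energy-n}, (H3) and \eqref{eq:young} we get
\begin{equation}\label{eq:first}
\norm w_{L^\infty(Q;H)}^2+D_Q\lesssim\norm{w_a}_H^2+K+\ell N_Q(w)^2+R.
\end{equation}
Next, integrate \eqref{eq:galerkin} over $[t,t+\delta]$ and take
$v=\Delta_\delta w_t\in V_n$:
\[
\norm{\Delta_\delta w_t}_H^2
=\int_0^\delta\langle A(t+r,w_{t+r}),\Delta_\delta w_t\rangle\dd r
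+(\Delta_\delta J_t,\Delta_\delta w_t).
\]
Integrate over $t\in(a,b-\delta)$ and divide by $\delta$. H\"older's inequality
and (H4) give
\begin{equation}\label{eq:second}
[w]_{1/2,Q}^2\le2\norm{A(w)}_{L^{\alpha'}(Q;V^*)}\norm w_{L^\alpha(Q;V)}+R
\lesssim K+D_Q+R.
\end{equation}
We bound $D_Q$ in \eqref{eq:second} by \eqref{eq:first} and add the two estimates:
\begin{equation}\label{eq:local}
N_Q(w)^2+D_Q\le C_*\big(\norm{w_a}_H^2+K\big)
+C_*\big(\ell+\ell^{\gamma-1/2}\big)N_Q(w)^2.
\end{equation}

\underline{Step 2 -- overlapping intervals:}
Fix an integer $M\ge2$ such that $\ell=2T/M$ satisfies $\ell\le\ell_0$ and
$C_*(\ell+\ell^{\gamma-1/2})\le1/2$. On each interval
\[
Q_i=[iT/M,(i+2)T/M],\qquad0\le i\le M-2,
\]
the last term of \eqref{eq:local} can be absorbed. The left endpoint of $Q_{i+1}$
lies in $Q_i$, and $\norm{w_0}_H\le\norm{u_0}_H$. By induction on $i$,
\[
N_{Q_i}(w)^2+D_{Q_i}\lesssim\norm{u_0}_H^2+K\qquad\text{for all }i.
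\]
This bounds $w$ in $L^\infty_tH$ and $L^\alpha_tV$.

If $\delta\le T/M$, every interval $[t,t+\delta]\subset[0,T]$ lies in some $Q_i$.
Hence $\norm{\Delta_\delta w}^2_{L^2(0,T-\delta;H)}\le\delta\sum_i[w]_{1/2,Q_i}^2$.
If $\delta>T/M$, the same norm squared is at most
$4M\delta\norm w_{L^\infty_tH}^2$. This bounds $[w]_{1/2}$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Step 1 -- compactness:}
By Lemma~\ref{lem:apriori}, the integrals $\int_s^tu^n_r\dd r$ are bounded in $V$,
hence relatively compact in $H$. Also
$\norm{\Delta_\delta u^n}_{L^2(0,T-\delta;H)}=O(\delta^{1/2})$ uniformly in $n$.
Theorem~\ref{thm:simon}, (H4) and reflexivity give a subsequence, along which all
limits are now taken, and paths $u,Y$ satisfying \eqref{eq:conv}. By lower
semicontinuity, $u$ satisfies the bound of Lemma~\ref{lem:apriori}.

Apply (H6) to the sequence that equals $u^n$ along the subsequence and $u$ at all
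other indices. It shows that $J^n\to J:=I(u)$ in $B^{\bar\gamma}_{2,\infty}H$. By
Theorem~\ref{thm:embedding}, the convergence is also uniform in time.

\underline{Step 2 -- the limiting equation:}
For every $t$ and every $v\in\bigcup_mV_m$, integrating \eqref{eq:galerkin} gives
\[
\lim_n(u^n_t,v)=(u_0,v)+\int_0^t\langle Y_s,v\rangle\dd s+(J_t,v).
\]
Since $(u^n_t)_n$ is bounded in $H$, it converges weakly for every $t$. The limit
equals $u_t$ for almost every $t$, and we take it as the representative of $u$.
By density,
\begin{equation}\label{eq:limit}
(u_t-u_0,v)=\int_0^t\langle Y_s,v\rangle\dd s+(J_t,v)
\qquad\text{for all }t\in[0,T],\ v\in V.
\end{equation}
Lemma~\ref{lem:energy} with $\beta=\bar\gamma$ shows that $u\in C([0,T];H)$ and
that $u$ satisfies \eqref{eq:energy}. In particular, \eqref{eq:main} holds.

\underline{Step 3 -- identifying $Y$:}
For fixed $k$ we have $\Sy^{\delta_k}(u^n,J^n)\to\Sy^{\delta_k}(u,J)$, since both
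arguments converge in $L^2_tH$. The error in \eqref{eq:rate}, with
$\beta=\bar\gamma$, tends to zero uniformly in $n$ as $k\to\infty$. Therefore
$\Sy(u^n,J^n)\to\Sy(u,J)$. Moreover, $P_nu_0\to u_0$ and
$u^n_T\rightharpoonup u_T$ in $H$. From \eqref{eq:energy-n} and \eqref{eq:energy}
we conclude that
\begin{align*}
\liminf_n2\int_0^T\langle A(u^n),u^n\rangle\dd t
&\ge\norm{u_T}_H^2-\norm{u_0}_H^2-2\Sy(u,J)\\
&=2\int_0^T\langle Y,u\rangle\dd t.
\end{align*}
Lemma~\ref{lem:minty} gives $Y=A(u)$. By \eqref{eq:limit}, $u$ is a weak solution.
\end{proof}

\section{Proof: The multiplicative Young regime}\label{sec:cor}

This section is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:young}]
The proof of Lemma~\ref{lem:young} uses only that the inner product is bounded
and bilinear, so it applies to the product $H\times E\to H$. We have
$N_Q(\sigma(w))\le C(1+N_Q(w))$. For $Z\in C^1([0,T];E)$ and $\beta\in(1/2,1)$ we
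have $[Z]_{\beta,Q}\le\abs Q^{1/2}[Z]_{C^\beta}$, where $[Z]_{C^\beta}$ is the
H\"older seminorm on $[0,T]$. Thus \eqref{eq:young} becomes
\begin{equation}\label{eq:product}
\Big\lVert\int_Q\sigma(w_t)\cdot\dot Z_t\dd t\Big\rVert_H
\le C\abs Q^\beta[Z]_{C^\beta}\big(1+N_Q(w)\big).
\end{equation}
Fix $\gamma\in(1/2,\theta)$ and $q=\infty$. Extend $X$ by $X_T$ beyond $T$, and put
\[
X^n_t=n\int_t^{t+1/n}X_s\dd s,\qquad b^n(t,x)=\sigma(x)\cdot\dot X^n_t.
\]
Then $X^n$ is of class $C^1$, $[X^n]_{C^\theta}\le[X]_{C^\theta}$, and $X^n\to X$
in $C^\gamma$. Each $b^n$ has the required growth and Lipschitz bounds.

Take $Z=X^n-X^m$ and $\beta=\gamma$ in \eqref{eq:product}. This shows that
$I^n(w)$ converges in $C^\gamma_tH=B^\gamma_{\infty,\infty}H$, uniformly on
bounded subsets of $\mathcal X$. The limit defines $I(w)$. By the same estimate,
any other $C^1$ approximation of $X$ in $C^\gamma$ has the same limit.

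\underline{Ad (H5):}
Apply \eqref{eq:product} with $Z=X^n$ and $\beta=\theta$ on all subintervals of
$Q$. This gives (H5) with $\lambda(r)=r^{2(\theta-\gamma)}$.

\underline{Ad (H6):}
For $w^n,w$ as in (H6), write
\[
I^n(w^n)-I(w)=(I^n-I^m)(w^n)+\big(I^m(w^n)-I^m(w)\big)+(I^m-I)(w).
\]
The first and last terms are small in $C^\gamma_tH$ when $n$ and $m$ are large.
For fixed $m$, the middle term tends to zero in $W^{1,2}_tH$, because $b^m$ is
Lipschitz. Both spaces embed in $B^\gamma_{2,\infty}H$, so (H6) holds with
$\bar\gamma=\gamma$.
\end{proof}

\section{Appendix: Three classical results}

\begin{theorem}[{Carath\'eodory; \cite[Chapter~2]{CL}}]\label{thm:cara}
Let $\Phi:[0,T]\times\mathbb R^d\to\mathbb R^d$ be measurable in $t$ and
continuous in $x$. Suppose that on each bounded set of $x$ it is dominated by an
integrable function of $t$. Then for every initial value, $\dot x=\Phi(t,x)$ has
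a maximal, locally absolutely continuous solution. This solution is either
absolutely continuous on all of $[0,T]$ or unbounded.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1]{Simon87}}]\label{thm:simon}
A set $\mathcal F\subset L^2(0,T;H)$ is relatively compact if
$\{\int_s^tw_r\dd r:w\in\mathcal F\}$ is relatively compact in $H$ for all
$0<s<t<T$, and
$\sup_{w\in\mathcal F}\norm{\Delta_\delta w}_{L^2(0,T-\delta;H)}\to0$ as
$\delta\to0$.
\end{theorem}

\begin{theorem}[\cite{Simon90}]\label{thm:embedding}
For $\beta>1/2$, the space $B^\beta_{2,\infty}(0,T;H)$ embeds continuously in
$C([0,T];H)$.
\end{theorem}

\end{document}
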